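\documentclass[12pt]{article}
\usepackage[paper=letterpaper,hmargin=1.25in,top=1.25in,bottom=1.0in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\qed}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Real}{Re}

\title{\textbf{An asymptotic formula for the number of $t$-ary trees with a given path length}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every $t\geq2$, we determine the number of $t$-ary trees with path length $p$ up to a factor $1+O(p^{-1}\log^2p)$, and we give a complete asymptotic expansion of its logarithm. Only the leading term of the logarithm had been proved before. The second term is the Airy correction predicted heuristically, for $t=2$, by Knessl and Szpankowski. At order $p/\log^2p$ a periodic function appears, and we prove that it is not constant. We also obtain a local limit theorem for the number of nodes of a random tree with path length $p$.

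\vspace{6mm}

\noindent\textbf{Key words\ \ }{$t$-ary trees; path length; universal types; Airy function; Fatou coordinate}
\end{abstract}

\section{Introduction}
Trees are usually counted by their number of nodes. Counting them by path length instead is a question that comes from information theory. The Lempel--Ziv parsing~\cite{LZ78} turns a sequence over $t$ symbols into a $t$-ary tree whose path length is essentially the length of the sequence, and sequences with the same tree form a \emph{universal type}~\cite{SerTypes}. The number of trees with a given path length therefore estimates the number of universal types. Seroussi~\cite{Ser} found the leading term of the logarithm of this number. In this paper we estimate the number itself.

We begin with the notation. Let $t\geq2$ be a fixed integer. A \emph{$t$-ary tree} is either empty, or a root with an ordered list of $t$ subtrees, each again a $t$-ary tree. We write $n_T$ for the number of nodes of $T$, and $p_T$ for its \emph{path length}, the sum of the distances from the root to all the nodes. Both are zero for the empty tree. For $p\geq1$, let $L_t(p)$ be the number of trees with $p_T=p$. With $h$ the binary entropy function,\footnote{Logarithms are natural unless a base is shown. Implied constants may depend on $t$, and $f\asymp g$ means that $f/g$ is bounded above and below by positive constants.} put
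\[
\lambda=t\,h(1/t)=t\log t-(t-1)\log(t-1),\qquad \alpha=\lambda\log t .
\]
The theorem of~\cite{Ser} states that $\log L_t(p)=(1+o(1))\,\alpha p/\log p$. Its proof bounds the $o(1)$ term by $O((\log p)^{-1/2})$.

There are at most $e^{\lambda n}$ trees with $n$ nodes, and each has path length at least $n\log_tn-O(n)$ (see~\cite[Sec.~2.3.4.5]{Knuth}). Hence the generating function $B(w,z)=\sum_Tw^{p_T}z^{n_T}$ converges for $|w|<1$ and all $z$. Removing the root gives
\begin{equation}\label{eq:B}
B(w,z)=1+z\,B(w,wz)^t .
\end{equation}
Let $F(\eps)=B(e^{-\eps},1)$, let $\eps_p>0$ be the point where the strictly convex function $p\eps+\log F(\eps)$ is minimal, and let $V_p=(\log F)''(\eps_p)$. Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and define
\begin{gather*}
a=\frac{t-1}{2t},\qquad \rho=\frac{t+1}{3(t-1)},\qquad \gamma=\frac{\zeta\log t}{(a\alpha)^{1/3}},\\
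Q=\log p,\qquad \theta=\log_t\frac{p}{Q^2}.
\end{gather*}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $t\geq 2$ be fixed, and let $p\to\infty$.
\begin{description}
\item{(a)} We have $V_p\asymp pQ^2$ and
\[
L_t(p)=\frac{F(\eps_p)\,e^{p\eps_p}}{\sqrt{2\pi V_p}}\left(1+O\Big(\frac{Q^2}{p}\Big)\right).
\]
\item{(b)} There are polynomials $\Omega_k(y,\theta)$ in $y$, whose coefficients are smooth functions of $\theta$ with period~$1$, such that for every $N\geq 2$,
\[
\log L_t(p)=\frac{\alpha p}{Q}\left(1+\sum_{k=2}^{N}\frac{\Omega_k(\log Q,\theta)}{Q^{k/3}}+o\big(Q^{-N/3}\big)\right).
\]
The expansion begins
\begin{equation}\label{eq:first}
\log L_t(p)=\frac{\alpha p}{Q}\left(1-\frac{\gamma}{Q^{2/3}}
+\frac{\big(2-\frac{\rho}{3}\log t\big)\log Q+\Omega(\theta)}{Q}+O\big(Q^{-4/3}\big)\right),
\end{equation}
where $\Omega$ is the $1$-periodic function given in~(\ref{eq:Omega}) below.
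\item{(c)} The function $\Omega$ is not constant.
\end{description}
\end{theorem}

Part~(c) explains why Part~(a) is stated in terms of $F$. A function built from finitely many real algebraic operations, exponentials and logarithms has a limit, finite or infinite, as $p\to\infty$~\cite{Hardy}. By~(\ref{eq:first}) and~(c), no such function approximates $\log L_t(p)$ within $o(p/\log^2p)$. In particular, none is asymptotic to $L_t(p)$.

The same analysis describes the number of nodes, which corresponds to the number of phrases in the Lempel--Ziv parsing.

\begin{theorem}\label{th:nodes}
Let $T$ be uniformly distributed on the $t$-ary trees with path length $p$. There are numbers $\overline n_p$, $\sigma_p$ and a constant $C$ such that, uniformly in~$n$,
\[
\PP(n_T=n)=\frac{1}{\sigma_p\sqrt{2\pi}}\exp\Big(-\frac{(n-\overline n_p)^2}{2\sigma_p^2}\Big)+O\Big(\frac{Q^C}{p}\Big),
\]
and
\[
\overline n_p=\frac{p\log t}{Q}\left(1-\frac{2\gamma}{3Q^{2/3}}+O\Big(\frac{\log Q}{Q}\Big)\right),\qquad
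\sigma_p^2\sim\frac{2\gamma\log t}{9\lambda}\,\frac{p}{Q^{5/3}} .
\]
\end{theorem}

The closest earlier work is that of Knessl and Szpankowski~\cite{KS}, who studied the case $t=2$ by the WKB method and matched asymptotics. They predicted an estimate of saddle-point type, the Airy correction and the $\log\log p$ term in~(\ref{eq:first}), and a Gaussian law for the number of nodes. The discovery of these features is theirs. Their derivation assumes the form of the expansions involved, and we know of no earlier proof of any term after the first. Our results hold for all $t$ and to all orders, and Part~(c) shows that~(\ref{eq:first}) becomes false if $\Omega$ is replaced by any constant.

The proofs, given in Section~\ref{sec:proof}, read~(\ref{eq:B}) as the iteration of a map whose parameter drifts slowly through a fold. Airy functions are classical in the corresponding problem for differential equations~\cite{MR}; see~\cite{JK} for maps. We follow the orbit out of the fold with an approximate Fatou coordinate, an idea from the theory of parabolic implosion (see~\cite{AB} and its references). Periodic fluctuations and local limit laws arising from polynomial iteration go back to~\cite{Odl,FO}, and the last step is a saddle-point argument in the manner of Hayman~\cite{Hay}. The only non-elementary result that we quote is the existence and expansion of the Fatou coordinate of a single map.

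\section{Proof of the main results}\label{sec:proof}
For $\eps>0$ and real $x$, define
\[
K(\eps,x)=\log B(e^{-\eps},e^{x-\lambda}),\qquad v(x)=\log\big((t-1)(e^{K(\eps,x)}-1)\big).
\]
Thus $\log F(\eps)=K(\eps,\lambda)$, and~(\ref{eq:B}) becomes
\begin{equation}\label{eq:rec}
v(x+\eps)=g(v(x))+x+\eps,
\end{equation}
where
\[
g(v)=t\log\frac{t-1+e^v}{t}=v+av^2+(1-\rho)a^2v^3+O(v^4).
\]
The function $g$ is increasing, strictly convex and bounded below, and $g(v)>v$ for $v\neq0$. Lemmas~\ref{lem:g}--\ref{lem:K} derive an expansion of $K$ from~(\ref{eq:rec}). Lemmas~\ref{lem:iid} and~\ref{lem:mom} provide what is needed to extract coefficients.

The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next. For an integer $k$, let $\cA_k$ be the class of smooth functions on $(0,\infty)$ that have, as $y\downarrow0$, an asymptotic expansion $\sum_{j\geq k}y^jP_j(\log y)$, with polynomials $P_j$, which can be differentiated termwise any number of times. By Borel's cut-off construction, every series of this form is the expansion of some member of $\cA_k$.

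The first lemma collects the facts that we need about $g$.

\begin{lemma}\label{lem:g}
\begin{description}
\item{(i)} There is an increasing analytic diffeomorphism $\Phi_0:(0,\infty)\to\mathbb R$ in $\cA_{-1}$ such that $\Phi_0(g(v))=\Phi_0(v)+1$ and
\begin{equation}\label{eq:Fatou}
\Phi_0(v)\sim-\frac1{av}+\rho\log(av)+\sum_{k\geq1}c_kv^k\qquad(v\downarrow0).
\end{equation}
If $\psi$ is the inverse of $\Phi_0$, then $e^{\psi}$ extends to an entire function $\Psi$.
\item{(ii)} Let $y_0=v$ and $y_n=g(y_{n-1})+x+n\eps$. If $R$ is large enough, then $\Gamma(v,x,\eps)=\lim_n t^{-n}y_n$ exists and is analytic for $\Real v>R$, $|x|<2\lambda$, $|\eps|<1$. On this domain $\Gamma=v+O(1)$, and
\begin{equation}\label{eq:Gamma}
\Gamma(g(v)+x+\eps,\,x+\eps,\,\eps)=t\,\Gamma(v,x,\eps)
\end{equation}
whenever both sides are defined.
\item{(iii)} The function $D(s)=\lim_n t^{-n}\psi(s+n)$ is smooth on $\mathbb R$ and satisfies $D(s+1)=tD(s)$. The functions $D$, $D'$ and $D''$ are positive.
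\item{(iv)} The periodic function $t^{-s}D(s)$ is not constant.
\end{description}
\end{lemma}
\begin{proof}
For~(i) we use the classical theorem on repelling Fatou coordinates, in the form given in~\cite[Theorems 1 and 2]{DS}. For an analytic germ $g(v)=v+av^2+\cdots$ with $a>0$, the equation $\Phi_0\circ g=\Phi_0+1$ has a univalent solution in a small sector at $0$, of opening greater than $\pi$, around the positive axis. This solution is unique up to an additive constant, its image contains a left half-plane, and it has an expansion of the form~(\ref{eq:Fatou}) uniformly in the sector. Substitution identifies the coefficient of the logarithm as $\rho$. Uniqueness shows that $\Phi_0$ is real on the positive axis, and Cauchy's estimates justify differentiation. The functional equation extends $\Phi_0$ to $(0,\infty)$. Finally, $\Psi(s+1)=((t-1+\Psi(s))/t)^t$ extends $\Psi$ from a left half-plane to $\mathbb C$.

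For~(ii), write $g(v)=tv-t\log t+t\log(1+(t-1)e^{-v})$. If $R$ is large, induction gives $\Real y_n>R+n$. Hence $t^{-n}y_n-t^{1-n}y_{n-1}=O(nt^{-n})$ uniformly, and the claims follow. The same computation shows that $\Gamma_0(v)=\Gamma(v,0,0)$ equals $v$ plus a function of $e^{-v}$ that is analytic at $0$.

For~(iii), note that $D(s)=\Gamma_0(\psi(s))$ when $\psi(s)>R$, and that the limit defining $D$ can be differentiated, by~(ii). By~(\ref{eq:Fatou}), $\psi''>0$ near $-\infty$. From $\psi(s+1)=g(\psi(s))$ we get $\psi''(s+1)\geq g'(\psi(s))\psi''(s)$. Hence $\psi''>0$ everywhere, and
\[
D''(s)\geq\psi''(s)\prod_{n\geq0}\frac{g'(\psi(s+n))}{t}>0,
\]
because $g'(v)/t=1-O(e^{-v})$. Since $D(s)\to0$ as $s\to-\infty$, both $D'$ and $D$ are positive.

To prove~(iv), suppose that $D(s)=ct^s$. The function $U(y)=\Psi(\log_t(y/c))$ is analytic on $\mathbb C\setminus(-\infty,0]$, and it equals $\exp\Gamma_0^{-1}(y)$ for large real $y$. By the form of $\Gamma_0$, its inverse is analytic in a right half-plane and commutes there with translation by $2\pi\ii$. The identity theorem now gives $U(y+2\pi\ii)=U(y)$ for $\Real y>0$. Therefore $U(y)=U(2\pi\ii)+O(y)$ as $y\downarrow0$. But $\psi(s)\sim-1/(as)$ as $s\to-\infty$, so $U(y)-1\sim\log t/(a\log(1/y))$. This is a contradiction.
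\end{proof}

Next, we correct $\Phi_0$ to take the terms $x+\eps$ in~(\ref{eq:rec}) into account.

\begin{lemma}\label{lem:Phi}
There are functions $\Phi_{ij}\in\cA_{-1-2i-3j}$, with $\Phi_{00}=\Phi_0$, such that $\Phi(v,x,\eps)=\sum_{i,j\geq0}x^i\eps^j\Phi_{ij}(v)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(g(v)+x+\eps,\,x+\eps,\,\eps)=\Phi(v,x,\eps)+1
\end{equation}
as a formal power series in $x$ and $\eps$. For $(i,j)\neq(0,0)$, the terms $v^k$ with $k+2i+3j\leq1$ in the expansion of $\Phi_{ij}$ carry no logarithm.
\end{lemma}
\begin{proof}
We first show that for $W\in\cA_{k+1}$, the equation $f\circ g-f=W$ has a solution $f\in\cA_k$. The operator $f\mapsto f\circ g-f$ sends $v^jP(\log v)$ to $av^{j+1}(jP+P')(\log v)$ plus terms of higher order, and $P\mapsto jP+P'$ is surjective on polynomials. So there is a formal solution. Let $f_1\in\cA_k$ have this expansion. Then $W_1=W-(f_1\circ g-f_1)$ vanishes to infinite order at $0$. By~(\ref{eq:Fatou}), $W_1(\psi(s))$ and all its derivatives decay faster than any power of $|s|$ as $s\to-\infty$. The formula $f_2(\psi(s))=\sum_{n\geq1}W_1(\psi(s-n))$ therefore defines a smooth function $f_2$ that vanishes to infinite order at $0$, and $f=f_1+f_2$ is a solution.

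For $(i,j)\neq(0,0)$, the coefficient of $x^i\eps^j$ in~(\ref{eq:Phi}) reads
\[
\Phi_{ij}\circ g-\Phi_{ij}=-\sum\frac1{l!}\binom{i'+l}{i}\,\Phi_{i'j'}^{(l)}\circ g,
\]
where the sum is over $(i',j',l)\neq(i,j,0)$ with $i'+j'+l=i+j$ and $j'\leq j$. We solve these equations by induction on $i+j$, and for fixed $i+j$ by induction on $j$. Since $2i'+3j'+l\leq2i+3j-1$, the right side belongs to $\cA_{-2i-3j}$, as required.

The function $\Phi_{00}$ occurs on the right only through its derivatives, which have no logarithms. By induction, the first three orders of the right side are thus free of logarithms. The first three exponents of $\Phi_{ij}$ are negative, so the corresponding polynomials $P$ are constants.
\end{proof}

Near the fold we use the variables
\[
\delta=\eps^{1/3},\qquad x=\delta^2\xi,\qquad \xi_0=\zeta a^{-1/3},\qquad \eta=\xi_0-\xi .
\]
Let $A(\xi)=\Ai(-a^{1/3}\xi)/(a^{1/3}\Ai'(-\zeta))$. Then $A''=-a\xi A$, $A>0$ for $\xi<\xi_0$, and $A=\eta+O(\eta^3)$. Define
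\begin{equation}\label{eq:J}
J=\frac12-a\int_{-\infty}^{\xi_0}A^2\log A\,d\xi .
\end{equation}

\begin{lemma}\label{lem:inner}
\begin{description}
\item{(i)} Equation~(\ref{eq:rec}) has a formal solution $\sum_{k\geq0}\delta^{k+1}Y_k(\xi)$ on $\xi<\xi_0$, in which $Y_k$, as a function of $\eta$, belongs to $\cA_{-k-1}$. As $\eta\downarrow0$,
\begin{equation}\label{eq:Y01}
aY_0=\frac1\eta+O(\eta),\qquad aY_1=\frac{\rho(\log\eta+J)}{\eta^2}+O(|\log\eta|).
\end{equation}
\item{(ii)} Let $v_N(\xi)=\sum_{k\leq N}\delta^{k+1}Y_k(\xi)$. For every $r>0$ and all sufficiently large $N$, we have $v(\delta^2\xi)=v_N(\xi)+O(\delta^r)$ uniformly for $-1\leq\xi\leq\xi_0-\delta^{1/2}$.
\end{description}
\end{lemma}
\begin{proof}
A step $\eps$ in $x$ is a step $\delta$ in $\xi$. Comparing powers of $\delta$ in~(\ref{eq:rec}) gives
\begin{equation}\label{eq:ode}
Y_0'=aY_0^2+\xi,\qquad Y_k'=2aY_0Y_k+W_k\quad(k\geq1),
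\end{equation}
where $W_k$ is a polynomial in the functions $Y_i^{(j)}$ with $i<k$. If $Y_i^{(j)}$ is given weight $i+j+1$, every monomial of $W_k$ has weight at most $k+2$. We take the solutions
\[
Y_0=-\frac{A'}{aA},\qquad Y_k=A^{-2}\int_{-\infty}^{\xi}A^2W_k .
\]
As $\xi\to-\infty$, we have $Y_0\sim-|\xi/a|^{1/2}$, and $\int_{-\infty}^\xi A(s)^2|s|^b\,ds=O(A(\xi)^2|\xi|^{b-1/2})$ for fixed $b$. Induction, with~(\ref{eq:ode}) used for the derivatives, gives
\begin{equation}\label{eq:Yleft}
Y_k^{(j)}=O\big(|\xi|^{(k+j+1)/2}\big)\qquad(\xi\to-\infty).
\end{equation}
As functions of $\eta$, we have inductively $W_k\in\cA_{-k-2}$, so $\int A^2W_k\in\cA_{1-k}$ and $Y_k\in\cA_{-k-1}$.

For $k=1$, we find $W_1=1+(1-\rho)a^2Y_0^3-\frac12Y_0''$, and hence
\[
A^2W_1=\Big(\frac{\xi A^2}{2}\Big)'+\frac\rho a\,\frac{A'^3}{A}.
\]
Two integrations by parts give
\[
\int_{-\infty}^\xi\frac{A'^3}{A}=A'^2\log A+a\xi\Big(A^2\log A-\frac{A^2}2\Big)-a\int_{-\infty}^\xi\Big(A^2\log A-\frac{A^2}2\Big).
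\]
Since $aA^2=(A'^2+a\xi A^2)'$, we have $a\int_{-\infty}^{\xi_0}A^2=1$. The last display is therefore $\log\eta+J+O(\eta^2|\log\eta|)$, and~(\ref{eq:Y01}) follows.

To prove~(ii), consider the larger range $-1/\delta\leq\xi\leq\xi_0-\delta^{1/2}$. There, by~(i) and~(\ref{eq:Yleft}), the quantity $\delta^{k+j+1}Y_k^{(j)}$ is $O(\delta^{(k+j+1)/2})$ up to a power of $|\log\delta|$. When $v_N$ is inserted in~(\ref{eq:rec}) and Taylor's formula is applied, the terms through $\delta^{N+2}$ cancel. Thus
\begin{equation}\label{eq:resid}
v_N(\xi+\delta)=g(v_N(\xi))+\delta^2\xi+\delta^3+O(\delta^{N/2}).
\end{equation}
The term $\delta Y_0$ dominates the others at both ends of the range. For small $\delta$ we therefore have $v_N\leq-c\delta|\xi|^{1/2}$ when $\xi\leq-1$, and $|v_N|\leq C\delta/\eta$ when $\xi\geq-1$, with $c$ and $C$ independent of $N$.

We also need a crude bound on $v$. For $x<0$, let $v_*$ be the negative root of $v_*=g(v_*)+x$. Since $v(x')\to-\infty$ as $x'\to-\infty$, monotonicity in~(\ref{eq:rec}) gives $v(x)\leq v_*$. Thus $-C\leq v(x)\leq-c|x|^{1/2}$ for $-1\leq x<0$.

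Now follow the error $v-v_N$ along a progression of step $\delta$ that starts within $\delta$ of $\xi=-1/\delta$, where the error is $O(1)$. There are $O(\delta^{-2})$ steps. Each step multiplies the error by a value of $g'$ at a point between $v$ and $v_N$, and adds $O(\delta^{N/2})$, by~(\ref{eq:resid}). While $\xi\leq-1/(2\delta)$, the multiplier is at most $1-c\delta^{1/2}$, so the initial error is reduced to $\exp(-c\delta^{-3/2})$. While $\xi\leq-1$, the multiplier is at most $1$. After that it is at most $1+C\delta/\eta$, as long as the error is at most $\delta$, and the product of these factors is at most $\delta^{-C}$. Here $C$ does not depend on $N$. For large $N$, induction along the progression shows that the error is $O(\delta^{N/2-2-C})$ for $\xi\geq-1$.
\end{proof}

We can now expand $K$. From here on, $\eps\to0$, and estimates are uniform for $x$ in compact subsets of $(0,2\lambda)$ unless another range is indicated.

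\begin{lemma}\label{lem:K}
There is a function $\chi=\chi(\eps)$, belonging to $\cA_2$ as a function of $\delta$, with
\begin{equation}\label{eq:chi}
\chi\sim\xi_0\delta^2-\eps\sum_{k\geq0}E_k(\log\delta)\,\delta^k,\qquad E_0=\rho(\log\delta+J),\qquad E_1\ \text{constant},
\end{equation}
and there are smooth functions $D_{ij}$ with $D_{ij}(s+1)=tD_{ij}(s)$ and $D_{00}=D$, such that the following holds. If $\ph=(x-\chi)/\eps$, then for every $N$,
\begin{equation}\label{eq:K}
K(\eps,x)=\sum_{i+j\leq N}\chi^i\eps^jD_{ij}(\ph)+O\big(\delta^{2N+2}\,t^{\ph}\big).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: matching.} Put $\mu=\delta/\eta$. Let $\cR$ be the ring of formal power series in $\mu$ and $\eta$ whose coefficients are polynomials in $\log\delta$ and $\log\eta$. Replacing each $Y_k$ by its expansion at $\eta=0$ turns $\sum_k\delta^{k+1}Y_k$ into a series $\hat v\in\mu\cR$, with leading term $\mu/a$. Also, $x=\mu^2\eta^2(\xi_0-\eta)$ and $\eps=\mu^3\eta^3$. Substitute $\hat v$ into the expansion of $\Phi_{ij}$, using $\log\mu=\log\delta-\log\eta$. By Lemma~\ref{lem:Phi}, $x^i\eps^j\Phi_{ij}(\hat v)\in\mu^{-1}\eta^{2i+3j}\cR$. Hence
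\[
E=\sum_{i,j}x^i\eps^j\Phi_{ij}(\hat v)+\frac\eta\delta
\]
is a well-defined element of $\mu^{-1}\cR$. Write it as $\sum_{k\geq-1}\delta^kE_k$, where $E_k$ is $\eta^{-k}$ times a power series in $\eta$ with coefficients polynomial in the two logarithms.

Since $\hat v$ solves~(\ref{eq:rec}) formally, (\ref{eq:Phi}) shows that $E$ is unchanged by the substitution $\eta\mapsto\eta-\delta$. If $k$ were the least index with $\partial_\eta E_k\neq0$, this substitution would change the coefficient of $\delta^{k+1}$ by $-\partial_\eta E_k$. So every $E_k$ is a polynomial in $\log\delta$ alone, and $E_{-1}=0$.

The polynomial $E_0$ is the coefficient of $\mu^0\eta^0$ in $E$. Only the first two terms of~(\ref{eq:Fatou}) contribute to it. By~(\ref{eq:Y01}), they give
\[
E_0=\rho(\log\eta+J)+\rho(\log\delta-\log\eta)=\rho(\log\delta+J).
\]
Further, $\log\delta$ enters $E$ only through $\log\hat v$. The term $\rho\log(av)$ of $\Phi_0$ puts it only in $E_0$. A term $x^i\eps^jv^k\log^lv$ affects only those $E_{k'}$ with $k'\geq k+2i+3j$. By the last assertion of Lemma~\ref{lem:Phi}, $E_1$ is therefore constant. We take for $\chi$ any member of $\cA_2$ with the expansion~(\ref{eq:chi}).

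Let $\Phi^{[N]}$ be the part of $\Phi$ with $i+j\leq N$. In the zone $\delta^{1/2}\leq\eta\leq2\delta^{1/2}$, the quantities $\mu$, $\eta$ and $v(x)$ are all of order $\delta^{1/2}$, and $\partial_v\Phi^{[N]}=O(\delta^{-1})$. By Lemma~\ref{lem:inner}(ii), the formal series above are genuine asymptotic expansions in this zone. Since $-\eta/\delta=x/\eps-\xi_0/\delta$, we conclude that for every $r$ and all sufficiently large $N$,
\begin{equation}\label{eq:match}
\Phi^{[N]}(v(x),x,\eps)=\frac{x-\chi}{\eps}+O(\delta^r)
\end{equation}
uniformly in the zone.

\emph{Step 2: leaving the fold.} Let $x$ be as in the statement of the lemma. The progression $x-\eps\mathbb Z$ meets the zone. Follow it to the right from there until $v$ first exceeds $R+1$, and call this point $x_*=x-k\eps$. Each step increases $v$ by at least $cv^2\geq c\delta$. So there are $O(\delta^{-1})$ steps, all at points of size $O(\delta^2)$, and $v(x_*)$ is bounded.

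Along these steps, $\Phi^{[N]}$ satisfies~(\ref{eq:Phi}) with error $O(\delta^N)$. Indeed, the terms of degree at most $N$ in $(x,\eps)$ cancel. The Taylor remainders have $i+j+l=N+1$ and, since $v\geq c\delta^{1/2}$, they have size
\[
O\big(\delta^{2(i+l)+3j}\,\delta^{-(1+2i+3j+l)/2}\big)=O(\delta^{N+1/2})
\]
up to a power of $|\log\delta|$. Hence~(\ref{eq:match}) holds at $x_*$ too, for large $N$. With $s=\ph-k$, this says that
\begin{equation}\label{eq:exit}
x_*=\chi+\eps s,\qquad \Phi^{[N]}(v(x_*),\chi+\eps s,\eps)=s+O(\delta^r).
\end{equation}
In particular, $s=\Phi_0(v(x_*))+o(1)$ is bounded, and $t^k\asymp t^\ph$.

\emph{Step 3: the escape to infinity.} Since $\Phi_0'>0$, the equation $\Phi(\hat\psi,y+\eps s,\eps)=s$ has a unique solution $\hat\psi(s)$ that is a formal power series in $y$ and $\eps$ with constant term $\psi(s)$. Its coefficients are smooth in $s$. By~(\ref{eq:Phi}) and uniqueness, $\hat\psi(s+1)=g(\hat\psi(s))+y+\eps(s+1)$. For $\psi(s)>R$, define $D_{ij}(s)$ by
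\[
\Gamma(\hat\psi(s),y+\eps s,\eps)=\sum_{i,j}y^i\eps^jD_{ij}(s).
\]
Then $D_{00}=D$, and~(\ref{eq:Gamma}) gives $D_{ij}(s+1)=tD_{ij}(s)$. We use this relation to extend $D_{ij}$ to $\mathbb R$.

Applying the implicit function theorem to~(\ref{eq:exit}), with $y=\chi=O(\delta^2)$, we obtain
\[
\Gamma(v(x_*),x_*,\eps)=\sum_{i+j\leq N}\chi^i\eps^jD_{ij}(s)+O(\delta^r+\delta^{2N+2}).
\]
Finally, by~(\ref{eq:rec}) and Lemma~\ref{lem:g}(ii),
\[
K(\eps,x)=v(x)+O(1)=\Gamma(v(x),x,\eps)+O(1)=t^k\,\Gamma(v(x_*),x_*,\eps)+O(1).
\]
The last $O(1)$ is negligible, because $\ph\sim x/\eps$. Since $r$ and $N$ can be taken arbitrarily large, (\ref{eq:K}) follows for every $N$.
\end{proof}

We turn to the coefficients. Let $\PP_x$ be the distribution on trees given by
\[
\PP_x(T)=\exp\big((x-\lambda)n_T-\eps p_T-K(\eps,x)\big).
\]
Up to sign, the partial derivatives of $K$ are the joint cumulants of $(n_T,p_T)$ under $\PP_x$. The next lemma shows that this vector is, essentially, a sum of exponentially many independent vectors of polynomial size.

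\begin{lemma}\label{lem:iid}
There are an integer $M\asymp\eps^2t^\ph$ and an event $\cG$ with $\PP_x(\cG)\geq1-e^{-c/\eps^2}$ that have the following properties.
\begin{description}
\item{(i)} Given $\cG$, the vector $(n_T,p_T)$ is a constant vector of size $O(M/\eps)$ plus the sum of $M$ independent copies of a vector $X$, and $\EE|X|^j=O(\eps^{-6j})$ for each $j\geq1$.
\item{(ii)} For $\omega\in[-\pi,\pi]^2$, we have $|\EE e^{\ii\omega\cdot X}|\leq1-c\eps^2|\omega|^2$.
\item{(iii)} Conditioning on $\cG$ changes each joint cumulant of $(n_T,p_T)$ by $O(e^{-c/\eps^2})$. The cumulants of order $j$ are $O(M\eps^{-6j})$.
\end{description}
\end{lemma}
\begin{proof}
Let $\beta_j=\exp K(\eps,x-j\eps)$, which decreases with $j$. Under $\PP_{x-j\eps}$ the tree is empty with probability $1/\beta_j$. Otherwise its $t$ subtrees are independent, with distribution $\PP_{x-(j+1)\eps}$. By~(\ref{eq:B}),
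\begin{equation}\label{eq:beta}
\beta_j=1+e^{x-\lambda-j\eps}\beta_{j+1}^t .
\end{equation}
Thus $\log\beta_j=t\log\beta_{j+1}+O(1)$ for $-1\leq j\leq x/\eps$. For $j\geq x/\eps$ we have $\beta_j\leq t/(t-1)$, because $v\leq0$ on the negative axis. By Lemma~\ref{lem:K}, $\log\beta_0\asymp t^\ph$.

Let $k$ be the largest index with $\log\beta_k\geq\eps^{-2}$, and let $M=t^k$. Then $k<x/\eps$, $\log\beta_k\asymp\eps^{-2}$, and $M\asymp\eps^2t^\ph$. Let $\cG$ be the event that all the positions at depth less than $k$ hold nodes. Its complement has probability at most $\sum_{j<k}t^j/\beta_j\leq t^k/\beta_k\leq e^{-c/\eps^2}$.

Given $\cG$, the $M$ subtrees at depth $k$ are independent. Such a subtree $\tau$ has distribution $\PP_{x-k\eps}$ and contributes $X=(n_\tau,p_\tau+kn_\tau)$. We have $\EE e^{\eps n_\tau}=\beta_{k-1}/\beta_k\leq e^{C/\eps^2}$, so $\EE n_\tau^j=O(\eps^{-3j})$. Since $p_\tau\leq n_\tau^2$, Item~(i) follows. In the same way, $\EE e^{\eps n_T}=\beta_{-1}/\beta_0\leq\exp(Ct^\ph)$, so each moment of $(n_T,p_T)$ is $e^{O(1/\eps)}$. Item~(iii) follows from the Cauchy--Schwarz inequality and~(i).

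For~(ii), let $q_j$ be the absolute value of the expectation of $\exp(\ii\omega_1n_\tau+\ii\omega_2(p_\tau+jn_\tau))$ under $\PP_{x-j\eps}$. Conditioning on whether $\tau$ is empty gives
\begin{equation}\label{eq:q}
1-q_j\geq(1-1/\beta_j)(1-q_{j+1}^t)\geq(1-1/\beta_j)(1-q_{j+1}).
\end{equation}
Let $l$ be the largest index with $\beta_l\geq2e^\lambda$. Then $k\leq l<x/\eps$ and $\beta_l=O(1)$. Under $\PP_{x-l\eps}$, each of the values $(n_\tau,p_\tau)=(0,0)$, $(1,0)$, $(3,2)$, $(3,3)$ therefore has probability at least $c$. Compare the first two values with each other, and the last two with each other. With $\|\cdot\|$ the distance to $2\pi\mathbb Z$, we get
\[
1-q_l\geq c\big(\|\omega_1+l\omega_2\|^2+\omega_2^2\big)\geq c\eps^2|\omega|^2 .
\]
By~(\ref{eq:beta}), $\beta_j\geq2\beta_{j+1}$ for $j<l$, so $\prod_{k\leq j<l}(1-1/\beta_j)\geq\frac12$. Now~(\ref{eq:q}) gives the required bound on $q_k$.
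\end{proof}

\begin{lemma}\label{lem:mom}
Let $m=\ph+\chi'(\eps)$, and let $\Sigma$ be the covariance matrix of $(n_T,p_T)$ under $\PP_x$. Then
\begin{gather*}
\EE p_T\sim\frac{xD'(\ph)}{\eps^2},\qquad \Var p_T\sim\frac{x^2D''(\ph)}{\eps^4},\qquad
m\,\EE n_T=\EE p_T+O(\eps^{-1/3}t^\ph),\\
\frac{\det\Sigma}{\Var p_T}\sim\frac{2\xi_0D'(\ph)}{9x^2\eps^{1/3}},
\end{gather*}
and the $j$th cumulant of $p_T$ is $O(\eps^{-2j}t^\ph)$.
\end{lemma}
\begin{proof}
Let $\widetilde K(\eps,\ph)=K(\eps,\chi+\eps\ph)$. We first show that~(\ref{eq:K}) can be differentiated termwise. Let $f(\eps,\ph)$ be its remainder. By Lemma~\ref{lem:iid}(iii) and the chain rule, the derivatives of $f$ of order $j$ are $O(\eps^{-C_j}t^\ph)$, with exponents $C_j$ independent of $N$. On a segment of length $d$ we have $|f'|\leq2d^{-1}\sup|f|+d\sup|f''|$. Taking $d=\delta^N$ shows that the first derivatives of $f$ are $O(\delta^{N-C}t^\ph)$. Repeating the argument shows that any given derivative of $f$ is $O(\delta^rt^\ph)$ once $N$ is large enough, for any given $r$. This proves the claim.

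Consequently $\widetilde K_\ph\sim D'(\ph)$ and $\widetilde K_{\ph\ph}\sim D''(\ph)$. The derivatives $\widetilde K_\eps$ and $\widetilde K_{\eps\ph}$ are $O(\eps^{-1/3}t^\ph)$, and $\widetilde K_{\eps\eps}=O(\eps^{-4/3}t^\ph)$. For fixed $x$, the $j$th derivative of $\ph$ with respect to $\eps$ is $O(\eps^{-j-1})$, and this gives the bound on the cumulants of $p_T$.

Put $Z=mn_T-p_T$. The chain rule gives
\begin{gather*}
\widetilde K_\ph=\eps\,\EE n_T,\qquad \widetilde K_\eps=\EE Z,\qquad \widetilde K_{\ph\ph}=\eps^2\Var n_T,\\
\widetilde K_{\eps\ph}=\eps\Cov(n_T,Z)+\EE n_T,\qquad \widetilde K_{\eps\eps}=\Var Z+\chi''\,\EE n_T .
\end{gather*}
Since $\chi''\sim-\frac29\xi_0\eps^{-4/3}$, we obtain
\begin{gather*}
\EE n_T\sim\frac{D'(\ph)}\eps,\qquad \Var n_T\sim\frac{D''(\ph)}{\eps^2},\\
\Cov(n_T,Z)=O(\eps^{-2}t^\ph),\qquad \Var Z\sim\frac{2\xi_0D'(\ph)}{9\eps^{7/3}} .
\end{gather*}
Now $m\sim x/\eps$, and $D'$ and $D''$ are both of order $t^\ph$ by Lemma~\ref{lem:g}(iii). Hence $\Var p_T\sim m^2\Var n_T$, and
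\[
\det\Sigma=\Var n_T\Var Z-\Cov(n_T,Z)^2\sim\Var n_T\Var Z .
\]
The stated estimates follow.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:main}.}

\textbf{(a) The asymptotic formula.}
Take $x=\lambda$ and $\eps=\eps_p$. Then $\EE p_T=p$, $\Var p_T=V_p$, and $\eps\to0$ as $p\to\infty$. By Lemma~\ref{lem:mom}, $p\asymp\eps^{-2}t^\ph$. Since $\ph\sim\lambda/\eps$, this gives
\begin{equation}\label{eq:saddle}
\eps\sim\frac\alpha Q,\qquad t^\ph\asymp\frac p{Q^2},\qquad \ph=\theta+O(1),\qquad V_p\asymp pQ^2 .
\end{equation}

Let $\phi(\omega)$ be the characteristic function of the centered vector $(n_T,p_T)$, and let $\kappa_j(\omega)$ be the $j$th cumulant of $\omega_1n_T+\omega_2p_T$. Put $\omega_0=M^{-1/2}\eps^{-2}$. By Lemma~\ref{lem:iid}, $\phi(\omega)=O(e^{-c/\eps^2})$ for $\omega\in[-\pi,\pi]^2$ with $|\omega|\geq\omega_0$. For $|\omega|\leq\omega_0$, the same lemma and Taylor's formula for $\log\EE e^{\ii\omega\cdot X}$ give
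\begin{equation}\label{eq:char}
\phi(\omega)=\exp\Big(\sum_{j=2}^4\frac{\ii^j\kappa_j(\omega)}{j!}+O(M\eps^{-30}|\omega|^5)\Big)+O(e^{-c/\eps^2}).
\end{equation}
The terms of order three and higher in the exponent are $O(M^{-1/2}\eps^{-24})$, which tends to $0$. Letting $\omega\to0$ in Lemma~\ref{lem:iid}(ii) shows that $\kappa_2(\omega)\geq cM\eps^2|\omega|^2$. So the Gaussian function $e^{-\kappa_2(\omega)/2}$ also has integral $O(e^{-c/\eps^2})$ over $|\omega|\geq\omega_0$. Errors of this size are smaller than any power of $1/p$.

Now apply Fourier inversion on the line $\omega_1=0$, writing $\kappa_j$ for the cumulants of $p_T$. Expand the exponential in~(\ref{eq:char}). The term linear in $\kappa_3$ is odd and integrates to zero, so
\[
\PP_\lambda(p_T=p)=\frac1{\sqrt{2\pi V_p}}\left(1+O\Big(\frac{|\kappa_4|}{V_p^2}+\frac{\kappa_3^2}{V_p^3}+\frac{M\eps^{-30}}{V_p^{5/2}}\Big)\right).
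\]
By Lemma~\ref{lem:mom} and~(\ref{eq:saddle}), the error term is $O(t^{-\ph})=O(Q^2/p)$. The left side equals $L_t(p)e^{-p\eps}/F(\eps)$, and~(a) follows.

\textbf{(b) The expansion.}
By~(a), $\log L_t(p)=S_p+O(Q)$, where $S_p=\min_\eps\,(p\eps+K(\eps,\lambda))$. It suffices to expand $S_p$. For small $\eps$, the function $\ph=(\lambda-\chi(\eps))/\eps$ is strictly decreasing. Denote its inverse by $\eps(\ph)$. Repeated substitution in $\eps=(\lambda-\chi(\eps))/\ph$ gives a termwise differentiable expansion
\begin{equation}\label{eq:inv}
\eps(\ph)\sim\frac\lambda\ph\Big(1+\sum_{k\geq2}\ph^{-k/3}P_k(\log\ph)\Big),
\end{equation}
with polynomials $P_k$. As $\theta\log t=Q-2\log Q$, the number $\eps(\theta)$ has a similar expansion in terms of $Q$. To find its first terms, multiply the equation $\ph=\theta$ by $\log t$ and use~(\ref{eq:chi}):
\[
\frac\alpha\eps=Q-2\log Q+\log t\,\Big(\xi_0\eps^{-1/3}-\frac\rho3\log\eps-\rho J\Big)+O(Q^{-1/3}).
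\]
The error term has no logarithm because $E_1$ is constant. Inserting $\eps=(\alpha/Q)(1+O(Q^{-2/3}))$ on the right, and noting that $\gamma=\xi_0\alpha^{-1/3}\log t$, we get
\begin{equation}\label{eq:epstheta}
\eps(\theta)=\frac\alpha Q\left(1-\frac\gamma{Q^{2/3}}+\frac{(2-\frac\rho3\log t)\log Q+\Omega_*}{Q}+O(Q^{-4/3})\right),
\end{equation}
where $\Omega_*=\rho\,(J+\frac13\log\alpha)\log t$.

By~(\ref{eq:saddle}), the minimum defining $S_p$ is attained at $\eps=\eps(\theta+u)$ with $u$ in a fixed bounded interval. Recall that $t^\theta=p/Q^2$. From~(\ref{eq:K}) and~(\ref{eq:inv}) we obtain, uniformly for bounded $u$, an asymptotic expansion
\begin{equation}\label{eq:local}
\frac{Q^2}{p}\big(p\eps+K(\eps,\lambda)-p\,\eps(\theta)\big)\sim f(\theta,u)+\sum_{k\geq2}Q^{-k/3}f_k(\log Q,\theta,u),
\end{equation}
where
\[
f(\theta,u)=t^{-\theta}D(\theta+u)-\alpha u\log t .
\]
Each $f_k$ is a polynomial in $\log Q$. Its coefficients are smooth in $(\theta,u)$, and they have period $1$ in $\theta$ because the functions $t^{-\theta}D_{ij}(\theta+u)$ do. The function $f_2$ does not involve $\log Q$.

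By Lemma~\ref{lem:g}(iii), $f_{uu}>0$, and $f(\theta,\cdot)$ has a unique minimum, at the point $u(\theta)$ determined by
\begin{equation}\label{eq:u}
D'(\theta+u(\theta))=\alpha\,t^\theta\log t .
\end{equation}
The function $u(\theta)$ is smooth and $1$-periodic. We enlarge the interval for $u$ so that it contains all these points in its interior. Truncate~(\ref{eq:local}) at any order, and regard the finitely many monomials $Q^{-k/3}\log^lQ$ that remain as independent small parameters. By the implicit function theorem, the minimum over $u$ is a smooth function of these parameters and of $\theta$, periodic in $\theta$. Taylor's formula then shows that it has an expansion of the same form as~(\ref{eq:local}). Together with the expansion of $\eps(\theta)$, this proves the first assertion of~(b). In particular,
\[
S_p=p\,\eps(\theta)+\frac p{Q^2}\Big(\min_uf(\theta,u)+O(Q^{-2/3})\Big).
\]
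By~(\ref{eq:epstheta}), this is~(\ref{eq:first}), with
\begin{equation}\label{eq:Omega}
\Omega(\theta)=\rho\Big(J+\frac{\log\alpha}3\Big)\log t+\min_{u\in\mathbb R}\Big(\frac{D(\theta+u)}{\alpha\,t^\theta}-u\log t\Big).
\end{equation}
Here $J$ is the constant~(\ref{eq:J}), and $D$ is the function of Lemma~\ref{lem:g}(iii).

\textbf{(c) The fluctuation.}
Let $s=\theta+u(\theta)$. Differentiating~(\ref{eq:Omega}) gives
\[
\Omega'(\theta)=\frac{D'(s)-D(s)\log t}{\alpha\,t^\theta}.
\]
By~(\ref{eq:u}), $s$ takes every real value as $\theta$ varies. If $\Omega$ were constant, we would have $D'=D\log t$ everywhere, contrary to Lemma~\ref{lem:g}(iv).\qed

\noindent\textbf{Proof of Theorem~\ref{th:nodes}.}
Keep $x=\lambda$ and $\eps=\eps_p$. Conditioned on $p_T=p$, the distribution $\PP_\lambda$ is uniform. Define $\overline n_p=\EE n_T$ and $\sigma_p^2=\det\Sigma/V_p$, both computed under $\PP_\lambda$.

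By~(\ref{eq:char}), $\phi(\omega)=e^{-\kappa_2(\omega)/2}+O(M^{-1/2}\eps^{-24})$ on the disc $|\omega|\leq\omega_0$, whose area is $O(M^{-1}\eps^{-4})$. Fourier inversion in two variables gives, uniformly in~$n$,
\[
\PP_\lambda(n_T=n,\ p_T=p)=\frac1{2\pi\sqrt{\det\Sigma}}\exp\Big(-\frac{(n-\overline n_p)^2}{2\sigma_p^2}\Big)+O(M^{-3/2}\eps^{-28}).
\]
We divide by $\PP_\lambda(p_T=p)=(2\pi V_p)^{-1/2}(1+O(Q^2/p))$. Since $M\asymp pQ^{-4}$, the local limit estimate follows.

It remains to evaluate the parameters. By~(\ref{eq:chi}), (\ref{eq:saddle}) and~(\ref{eq:inv}),
\[
m=\ph+\frac23\,\xi_0\eps^{-1/3}+O(\log Q)=\frac Q{\log t}\left(1+\frac{2\gamma}{3Q^{2/3}}+O\Big(\frac{\log Q}Q\Big)\right).
\]
Lemma~\ref{lem:mom} gives $m\,\overline n_p=p\,(1+O(Q^{-5/3}))$, which is the estimate for $\overline n_p$. It also gives $D'(\ph)\sim p\eps^2/\lambda$, and therefore
\[
\sigma_p^2\sim\frac{2\xi_0\,p\,\eps^{5/3}}{9\lambda^3}\sim\frac{2\gamma\log t}{9\lambda}\,\frac p{Q^{5/3}} .
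\]
This completes the proof.\qed

\end{document}
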